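\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper,top=3cm,bottom=2.5cm,left=2.75cm,right=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
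\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Categorical Torelli without generality assumptions]{Categorical Torelli theorems for Fano double covers without generality assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Fano threefold in the Mori--Mukai families 2-2, 2-6(b), 2-8, 2-18 and 3-1 is determined by its Kuznetsov component. Jacovskis and Meinsma proved this for very general members of three of these families of double covers, and left the other two open. When the branch divisor is a K3 surface, we recover the threefold from the anti-invariant lattice of an involution of the derived category of that surface. The derived category of the K3 surface alone is shown to be insufficient. In the two other families we recover the threefold from a Brauer class, by an argument that also applies to double covers of $\bP^1\times\bP^n$.
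\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{categorical Torelli theorem} recovers a Fano variety $X$ from a distinguished subcategory $\cA_X\subset\Db(X)$, its \emph{Kuznetsov component}. The case of threefolds of Picard rank one is surveyed in \cite{PS}. In higher Picard rank, Jacovskis and Meinsma \cite{JM} considered the threefolds that appear as double covers in the Mori--Mukai classification \cite{MM}. These are the double covers $f\colon X\to Y$ with smooth branch divisor $Z$ in the following list.
\begin{enumerate}
\item \textbf{Family 2-2:} $Y=\bP^1\times\bP^2$, and $Z$ has bidegree $(2,4)$.
\item \textbf{Family 2-6(b):} $Y\subset\bP^2\times\bP^2$ is a smooth $(1,1)$-divisor, and $Z\in|-K_Y|$.
\item \textbf{Family 2-8:} $Y$ is the blow-up of $\bP^3$ in a point, and $Z\in|-K_Y|$.
\item \textbf{Family 2-18:} $Y=\bP^1\times\bP^2$, and $Z$ has bidegree $(2,2)$.
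\item \textbf{Family 3-1:} $Y=\bP^1\times\bP^1\times\bP^1$, and $Z\in|-K_Y|$.
\end{enumerate}
In Families 2-6(b), 2-8 and 3-1 the divisor $Z$ is a K3 surface, and we call these the \emph{K3 families}. The main theorem of \cite{JM} is a categorical Torelli theorem within each K3 family, under the hypothesis that $\NS(Z)$ is as small as possible. This holds for very general members. Subfamily 2-8(b), where $Z$ meets the exceptional divisor in a singular conic, and Families 2-2 and 2-18 are listed as open problems in \cite[Section 7.1]{JM}.

In all five cases $Y$ is a $\bP^1$-bundle over $S=\bP^2$ or $S=\bP^1\times\bP^1$. The composition $\pi\colon X\to S$ is a conic bundle, and the Kuznetsov component is defined by
\begin{equation}\label{eq:sod}
\Db(X)=\langle\cA_X,\pi^*\Db(S)\rangle .
\end{equation}
For the K3 families this is equivalent to the component used in \cite{JM} (Lemma \ref{lem:compare}). No component is specified there for Families 2-2 and 2-18; see Remark \ref{rem:218}.

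\begin{introthm}[= Theorem \ref{thm:main}]\label{thm:A}
Let $X$ and $X'$ be smooth Fano threefolds, each belonging to one of the five families above. If $\cA_X\simeq\cA_{X'}$, then $X\simeq X'$.
\end{introthm}

Neither threefold is assumed to be general, and the two are not assumed to lie in the same family. The equivalence need not be of Fourier--Mukai type. Families 2-2 and 2-18 are the cases $(n,k)=(2,2)$ and $(2,1)$ of the next result, in which $\cA_X$ is defined by \eqref{eq:sod} with $S=\bP^n$.

\begin{introthm}[= Theorem \ref{thm:product}]\label{thm:B}
Let $n\geq2$ and $k\geq1$ with $2k\neq n+1$. Let $X$ and $X'$ be double covers of $\bP^1\times\bP^n$ branched in smooth divisors of bidegree $(2,2k)$. If $\cA_X\simeq\cA_{X'}$, then $X\simeq X'$.
\end{introthm}

The proof in \cite{JM} passes to the equivariant category $\cA_X^{\mu_2}\simeq\Db(Z)$ and shows that this category determines $X$. For special $X$ that statement is false.

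\begin{introthm}[= Theorem \ref{thm:forget}]\label{thm:C}
For every $r$, each K3 family contains $r$ pairwise non-isomorphic members whose equivariant Kuznetsov components are all equivalent.
\end{introthm}

\subsection*{Sketch of the proof}
For the K3 families we keep track of the involution $\sigma$ of $\Db(Z)\simeq\cA_X^{\mu_2}$ given by the sign character of $\mu_2$. Its anti-invariant part in the Mukai lattice is an explicit Hodge sublattice $P(X)\subset H^2(Z,\bZ)$, and we obtain (Theorem \ref{thm:cat-to-lattice})
\[
\cA_X\simeq\cA_{X'}\implies P(X)\simeq P(X').
\]
The lattice $P(X)$ contains a class $\delta$ coming from $Y$. The key point is that $\pm\delta$ can be recognised however large $\NS(Z)$ is: they are the only shortest non-zero Hodge classes in $P(X)\cap2P(X)^*$ (Proposition \ref{prop:delta}). Any competitor would produce a $(-2)$-class that the geometry of $Z\subset Y$ forbids. The orthogonal complement of $\delta$ is the vanishing cohomology of $Z\subset Y$, and the Torelli theorem for K3 surfaces gives (Theorem \ref{thm:lattice-to-X})
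\[
P(X)\simeq P(X')\implies X\simeq X'.
\]

In the setting of Theorem \ref{thm:B}, the square of the Serre functor is a shift of the twist by a non-trivial line bundle on $\bP^n$. From this we recover $\bP^n$ and the Brauer class of the generic conic. The residues of this class determine the equation of $Z$.

\subsection*{Relation to previous work}
The use of the K3 cover together with its residual involution is due to Bayer and Perry \cite{BP}, who applied it to quartic double solids and Gushel--Mukai threefolds. The Serre functor of $\cA_X$, the equivalence $\cA_X^{\mu_2}\simeq\Db(Z)$ and the form of $\sigma$ are instances of results in \cite{IK,KP}, and the first two also appear in \cite{JM}. We include the short proofs, as we need explicit formulas. Equivalences of Fourier--Mukai type are lifted to equivariant categories in \cite{BP,DJR}; Proposition \ref{prop:lift} does this for arbitrary exact equivalences.

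The proof of Theorem \ref{thm:B} adapts the canonical ring argument of Bondal and Orlov \cite{BO}, and uses cokernel sheaves of symmetric matrices as in \cite{Bea,KuzHyp}. Theorem \ref{thm:C} uses Oguiso's method \cite{Ogu} for producing Fourier--Mukai partners. Torelli problems for the intermediate Jacobians of nodal quartic double solids and of Verra threefolds are studied in \cite{Deb,Ver}, and a categorical version for general ordinary Verra threefolds is discussed in \cite{GRZ}. We do not use these results.

The paper \cite{JM} also proves a categorical Torelli theorem for very general Verra fourfolds. There the generality assumption cannot be dropped, since Jacovskis, Meinsma and Moschetti \cite{JMM} have constructed Verra fourfolds with arbitrarily many Fourier--Mukai partners.

\subsection*{Notation and conventions}
The ground field is $\bC$. Functors between derived categories are derived, and equivalences are $\bC$-linear and exact. We often omit pullbacks of divisors from the notation. Objects attached to $X'$ carry a prime.

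\section{Background}

\subsection{Derived categories}
Let $\cC=\langle\cA,\cB\rangle$ be a semiorthogonal decomposition into admissible subcategories, and let $\sS$ be the Serre functor of $\cC$. Then
\begin{equation}\label{eq:rotate}
\cC=\langle\sS(\cB),\cA\rangle=\langle\cB,\sS^{-1}(\cA)\rangle,
\end{equation}
and the left mutation through $\cA$ is an equivalence from $\cB$ onto $\cA^\perp$. Every equivalence commutes with Serre functors. By Orlov's theorem \cite{Orl}, an equivalence between derived categories of smooth projective varieties is a Fourier--Mukai functor, with kernel unique up to isomorphism.

\subsection{Equivariant categories}
Let $f\colon X\to Y$ be a double cover of smooth projective varieties, and let $j\colon Z\to X$ be the ramification divisor. Write $\tau$ for the pushforward along the covering involution, so that $\tau\circ\tau=\id$. An object of $\Db(X)^{\mu_2}$ is a pair $(F,\phi)$, where $\phi\colon F\to\tau F$ satisfies $\tau(\phi)\circ\phi=\id$. This category is the derived category of equivariant coherent sheaves \cite{Ela}. Let $\rho_0$ and $\rho_1$ be the trivial character and the sign character. Tensoring with $\rho_1$ replaces $\phi$ by $-\phi$. Giving pullbacks from $Y$ and pushforwards from $Z$ their natural linearisations, we have fully faithful functors $f^*$ and $j_*$ and a decomposition \cite[Theorem 4.1]{KP}
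\begin{equation}\label{eq:root}
\Db(X)^{\mu_2}=\langle f^*\Db(Y),j_*\Db(Z)\rangle .
\end{equation}

\subsection{Lattices and K3 surfaces}
For an even lattice $L$, the discriminant group $A_L=L^*/L$ carries a quadratic form with values in $\bQ/2\bZ$. Suppose that $L$ is a primitive sublattice of an even unimodular lattice $\Lambda$. Then the orthogonal projection of $\Lambda$ to $L^\perp\otimes\bQ$ has image $(L^\perp)^*$, and $\Lambda$ induces an isometry $A_L\simeq A_{L^\perp}(-1)$. Isometries of $L$ and $L^\perp$ glue to an isometry of the ambient lattices exactly when they are compatible with this identification \cite[Section 1.6]{Nik}.

Let $Z$ and $Z'$ be projective K3 surfaces. We use the following facts from \cite{Huy}.
\begin{enumerate}
\item If $r\in\NS(Z)$ and $r^2=-2$, then $r$ or $-r$ is effective.
\item A Hodge isometry $H^2(Z,\bZ)\simeq H^2(Z',\bZ)$ taking an ample class to an ample class is induced by an isomorphism.
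\item An equivalence $\Psi\colon\Db(Z)\simeq\Db(Z')$ induces a Hodge isometry $\Psi^H$ of the Mukai lattices $\widetilde H(Z,\bZ)=H^0\oplus H^2\oplus H^4$, compatibly with composition.
\item $Z$ and $Z'$ are derived equivalent if and only if their transcendental lattices are Hodge isometric.
\end{enumerate}

\section{The families and their Kuznetsov components}\label{sec:families}

\subsection{A common description}
Let $p\colon Y\to S$ be the projectivisation of a rank two vector bundle on a smooth projective variety of dimension $n$. Let $D$ be a divisor of degree one on the fibres of $p$. Let $f\colon X\to Y$ be the double cover branched in a smooth divisor $Z\in|2D|$, and put
\[
\pi=p\circ f\colon X\to S,\qquad g=p|_Z\colon Z\to S.
\]
There is a line bundle $M$ on $S$ with $\omega_Y(2D)=p^*M$, and then $\omega_X=\pi^*M(-D)$. Our varieties arise from the following data.
\[
\begin{array}{c|c|c|c}
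 & S & D & M\\ \hline
\text{Family 2-6(b)} & \bP^2 & H_1+H_2 & \cO\\
\text{Family 2-8} & \bP^2 & 2H-E & \cO\\
\text{Family 3-1} & \bP^1\times\bP^1 & H_1+H_2+H_3 & \cO\\
Y=\bP^1\times\bP^n & \bP^n & (1,k) & \cO(2k-n-1)
\end{array}
\]
Here $H_i$ is the hyperplane class of the $i$-th factor. In Family 2-6(b) we take $p$ to be the first projection, and in Family 3-1 the projection to the first two factors. In Family 2-8, $H$ is the hyperplane class of $\bP^3$, $E$ is the exceptional divisor, and $p$ is given by $|H-E|$.

Since $p_*\cO(-D)=0$, we have $\pi_*\cO_X=\cO_S$. So $\pi^*$ is fully faithful, and \eqref{eq:sod} holds with
\[
\cA_X=\{F\in\Db(X)\mid\pi_*F=0\}.
\]

\begin{lemma}\label{lem:compare}
In the K3 families, $\cA_X$ is equivalent to the Kuznetsov component defined in \cite{JM}.
\end{lemma}

\begin{proof}
For Family 2-6(b) the two definitions coincide. For Families 2-8 and 3-1, the component of \cite{JM} is the right orthogonal to
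\[
(\cO(-H),\cO(-E),\cO)\quad\text{and}\quad(\cO,\cO(H_1),\cO(H_2),\cO(H_3)),
\]
respectively. Remove the last object of the collection and put its twist by $\omega_X=\cO(-D)$ in front. By \eqref{eq:rotate} and a mutation, the right orthogonal changes by an equivalence. The new collections are
\[
(\cO(E-2H),\cO(-H),\cO(-E))\quad\text{and}\quad(\cO(-H_1-H_2),\cO,\cO(H_1),\cO(H_2)).
\]
The first generates $\pi^*\Db(\bP^2)\otimes\cO(-E)$. The second generates $\pi^*\Db(\bP^1\times\bP^1)$, by the Euler sequences on the two factors.
\end{proof}

\begin{proposition}\label{prop:serre}
The Serre functor of $\cA_X$ is $\sS(F)=\tau F\otimes\pi^*M[n]$.
\end{proposition}

\begin{proof}
The scheme $X\times_YX$ is the union of the diagonal $\Gamma_{\id}$ and the graph $\Gamma_\tau$, and there is an exact sequence
\[
0\to\cO_{\Gamma_{\id}}(-D)\to\cO_{X\times_YX}\to\cO_{\Gamma_\tau}\to0.
\]
These kernels give a functorial triangle $F(-D)\to f^*f_*F\to\tau F\to F(-D)[1]$. If $F\in\cA_X$, then $p_*f_*F=0$, so $f_*F\in p^*\Db(S)(-D)$. Thus $f^*f_*F\in\pi^*\Db(S)\otimes\omega_X$. By Serre duality, there are no non-zero morphisms from $\cA_X$ to this subcategory. Hence, for $F,G\in\cA_X$,
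\[
\Hom(G,\tau F\otimes\pi^*M[n])\simeq\Hom(G,F\otimes\omega_X[n+1])\simeq\Hom(F,G)^\vee.\qedhere
\]
\end{proof}

\subsection{The lattices of the K3 families}
Let $X$ belong to a K3 family. The divisor $D$ is ample. By the Lefschetz theorem, restriction identifies $\Pic Y$ with a primitive sublattice $L\subset H^2(Z,\bZ)$. Set
\[
N=g^*\Pic S,\qquad\delta=D|_Z+g^*K_S.
\]
Write $h_i=H_i|_Z$. In Families 2-6(b) and 3-1 we have $h_i^2=2$, $h_1\cdot h_2=4$ and $h_i^2=0$, $h_i\cdot h_j=2$ $(i\neq j)$, respectively. In Family 2-8 we have $H^2=4$, $E^2=-2$ and $H\cdot E=0$ on $Z$, and we put $h_1=(H-E)|_Z$. It follows that $L$ is the orthogonal sum $N\oplus\bZ\delta$, with the following invariants.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
\text{Family} & N & \delta & \delta^2 & \rk N^\perp\\ \hline
\text{2-6(b)} & \bZ h_1\simeq\langle2\rangle & h_2-2h_1 & -6 & 21\\
\text{2-8} & \bZ h_1\simeq\langle2\rangle & 2E-H & -4 & 21\\
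\text{3-1} & \bZ h_1+\bZ h_2\simeq U(2) & h_3-h_1-h_2 & -4 & 20
\end{array}
\end{equation}
Here $U$ is the hyperbolic plane, and orthogonal complements are taken in $H^2(Z,\bZ)$.

\begin{definition}
We write $P(X)=\{m\in N^\perp\mid m\cdot\delta\in2\bZ\}$, with the Hodge structure induced from $H^2(Z,\bZ)$.
\end{definition}

Note that $\delta\in P(X)\cap2P(X)^*$, and that the orthogonal complement of $\delta$ in $P(X)$ is $L^\perp$. Moreover,
\begin{equation}\label{eq:dual}
P(X)^*=(N^\perp)^*+\bZ\,\tfrac{\delta}{2}.
\end{equation}

\section{The Fano is determined by its Hodge lattice}\label{sec:lattice}

Throughout this section, $X$ and $X'$ are arbitrary members of the K3 families.

\begin{theorem}\label{thm:lattice-to-X}
If there is a Hodge isometry $P(X)\simeq P(X')$, then $X\simeq X'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:delta} below, the isometry takes $\delta$ to $\pm\delta'$. The last two columns of \eqref{eq:table} then show that $X$ and $X'$ lie in the same family. The isometry restricts to a Hodge isometry $L^\perp\simeq L'^\perp$, and Proposition \ref{prop:vanishing} below applies.
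\end{proof}

\subsection{Recognising the class $\delta$}
Let $\Sigma=(N^\perp)^*\cap\NS(Z)_\bQ$. It is negative definite by the Hodge index theorem.

\begin{lemma}\label{lem:short}
Let $a\in\Sigma$ be non-zero.
\begin{enumerate}
\item We have $a^2\leq-2$.
\item If $a^2\geq\delta^2/2$, then $|a\cdot\delta|<|a^2|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:roots}
r\in\NS(Z)\cap N^\perp,\quad r^2=-2\implies r\cdot\delta=\pm1.
\end{equation}
Indeed, $r$ or $-r$ is a sum of curves contracted by $g$. Such curves are fibres of $p$, so they are pairwise disjoint $(-2)$-curves of degree one with respect to $D$. As $r^2=-2$, the class $\pm r$ is a single fibre.

Since $a\in(N^\perp)^*$, there is $\nu\in N^*$ such that $x=a+\nu$ lies in $H^2(Z,\bZ)$, and hence in $\NS(Z)$. We may choose
\[
\nu\in\{0,\tfrac12h_1\}\ \text{ if }S=\bP^2,\qquad
\nu\in\{0,\tfrac12h_1,\tfrac12h_2,\tfrac12(h_1-h_2)\}\ \text{ if }S=\bP^1\times\bP^1.
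\]
Then $a^2\equiv-\nu^2\pmod{2\bZ}$, and $a\cdot\delta=x\cdot\delta$ is an integer. Since $2\nu\in N$, the same $\nu$ works for $-a$.

(1) There are two cases to exclude. Suppose that $S=\bP^2$ and $a^2=-\frac12$. Then $2a=2x-h_1$ is a $(-2)$-class in $\NS(Z)\cap N^\perp$, and $2a\cdot\delta$ is even. This contradicts \eqref{eq:roots}. Suppose that $S=\bP^1\times\bP^1$ and $a^2=-1$. Then $\nu=\frac12(h_1-h_2)$, so that $x^2=-2$, $x\cdot h_1=-1$ and $x\cdot h_2=1$. As $h_1$ and $h_2$ are nef, neither $x$ nor $-x$ is effective, which is again a contradiction.

(2) Replacing $a$ by $-a$ if necessary, it suffices to prove $a\cdot\delta>a^2$. By (1) and \eqref{eq:table}, one of the following three cases occurs.
\begin{itemize}
\item $\nu=0$ and $a^2=-2$. Then $a\cdot\delta=\pm1$ by \eqref{eq:roots}.
\item $X$ is in Family 2-6(b), $\nu=\frac12h_1$ and $a^2=-\frac52$. Then $x^2=-2$ and $x\cdot h_1=1$, so $x$ is effective. Since $h_2=\delta+2h_1$ is nef, we get $0\leq x\cdot h_2=a\cdot\delta+2$.
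\item $X$ is in Family 3-1, $\nu=\frac12h_i$ with $i\in\{1,2\}$, and $a^2=-2$. Then $x^2=-2$ and $x\cdot h_{3-i}=1$, so $x$ is effective. Since $h_3=\delta+h_1+h_2$ is nef, we get $0\leq x\cdot h_3=a\cdot\delta+1$.
\end{itemize}
In each case $a\cdot\delta>a^2$.
\end{proof}

\begin{proposition}\label{prop:delta}
Let $u\in P(X)\cap2P(X)^*$ be a non-zero Hodge class with $u^2\geq\delta^2$. Then $u=\pm\delta$. In particular, the pair $\pm\delta$ is determined by the Hodge lattice $P(X)$.
\end{proposition}

\begin{proof}
We have $(u/2)^2\geq-\frac32$, so $u/2\notin\Sigma$ by Lemma \ref{lem:short}(1). By \eqref{eq:dual}, the classes
\[
a=\tfrac12(\delta+u),\qquad b=\tfrac12(\delta-u)
\]
therefore lie in $\Sigma$. Suppose that both are non-zero. Changing the sign of $u$, we may assume that $a^2\geq b^2$. Then
\[
2a^2\geq a^2+b^2=\tfrac12(\delta^2+u^2)\geq\delta^2,
\]
so $a\cdot\delta>a^2$ by Lemma \ref{lem:short}(2). This gives
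\[
u^2=(2a-\delta)^2=\delta^2+4(a^2-a\cdot\delta)<\delta^2,
\]
contrary to the hypothesis.
\end{proof}

\subsection{From the vanishing cohomology to the threefold}

\begin{lemma}\label{lem:disc}
Up to sign, every isometry of $A_L$ is induced by an automorphism of $Y$.
\end{lemma}

\begin{proof}
In Family 2-6(b) we have $A_L\simeq(\bZ/2)^2\oplus\bZ/3$. The elements of order two are $\frac12h_1$, $\frac12h_2$ and $\frac12(h_1+h_2)$, with squares $\frac12$, $\frac12$ and $1$ modulo $2\bZ$. An automorphism of $Y$ exchanges $h_1$ and $h_2$. Composing with it if necessary, we may assume that the isometry is trivial on the $2$-part. It is then $\pm\id$.

In Family 2-8, the group $A_L$ is generated by $\frac14H$ and $\frac12E$. The only elements of square $\frac14$ are $\pm\frac14H$, and the only element of square $-\frac12$ is $\frac12E$. So every isometry is $\pm\id$.

In Family 3-1 we have an orthogonal sum $A_L=\langle\frac12h_1,\frac12h_2\rangle\oplus\langle\frac14\delta\rangle$. For $x,y,z\in\{0,1\}$, the element $\frac12(xh_1+yh_2+z\delta)$ has square $xy-z$. So the isotropic elements of order two are $\frac12h_1$, $\frac12h_2$ and $\frac12h_3$. After permuting the factors of $Y$, we may assume that the isometry fixes them. It then preserves $\langle\frac14\delta\rangle\simeq\bZ/4$, and so it is $\pm\id$.
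\end{proof}

\begin{proposition}\label{prop:vanishing}
Suppose that $X$ and $X'$ lie in the same family, and that there is a Hodge isometry $L^\perp\simeq L'^\perp$. Then an automorphism of $Y$ takes $Z'$ to $Z$, and $X\simeq X'$.
\end{proposition}

\begin{proof}
Identify $L$ and $L'$ with $\Pic Y$. The given isometry induces an isometry of $A_L$. By Lemma \ref{lem:disc}, after changing its sign and moving $Z'$ by an automorphism of $Y$, we may assume that it induces the identity. It then glues with $\id_L$ to a Hodge isometry $H^2(Z,\bZ)\simeq H^2(Z',\bZ)$. This preserves the ample class $D$. Hence there is an isomorphism $\psi\colon Z'\to Z$ such that $\psi^*(B|_Z)\simeq B|_{Z'}$ for all $B\in\Pic Y$.

Let $B$ be $\cO(1)$ if $S=\bP^2$, and one of $\cO(1,0)$, $\cO(0,1)$ if $S=\bP^1\times\bP^1$. All cohomology groups of $B^{-1}$ vanish, so the same is true of $p^*B\otimes\omega_Y$ by Serre duality. Thus $H^0(S,B)=H^0(Z,g^*B)$, and likewise for $Z'$. It follows that $g\circ\psi=\chi\circ g'$ for some $\chi\in\Aut(S)$.

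Put $V=p_*\cO_Y(D)$. Since $p_*\cO_Y(-D)=0$, we have $V=g_*\cO_Z(D)$. The embedding of $Z$ in $Y=\bP_S(V)$ is defined by the evaluation map $g^*V\to\cO_Z(D)$, and the same holds for $Z'$. Therefore $\psi^*\cO_Z(D)\simeq\cO_{Z'}(D)$ induces an isomorphism $\chi^*V\simeq V$, and hence an automorphism of $Y$ extending $\psi$. As $\Pic Y$ is torsion-free, a double cover of $Y$ is determined by its branch divisor.
\end{proof}

\section{Equivariant Kuznetsov components and the residual involution}\label{sec:equivariant}

We continue to assume that $X$ and $X'$ belong to the K3 families. Thus $\sS=\tau[2]$ by Proposition \ref{prop:serre}.

\begin{theorem}\label{thm:cat-to-lattice}
An equivalence $\cA_X\simeq\cA_{X'}$ gives rise to a Hodge isometry $P(X)\simeq P(X')$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:lift} and \ref{prop:sigma} below, there is an equivalence $\Psi\colon\Db(Z)\simeq\Db(Z')$ with $\Psi\sigma\simeq\sigma'\Psi$. By Orlov's theorem, $\Psi$ induces a Hodge isometry of Mukai lattices with $\Psi^H\sigma^H=\sigma'^H\Psi^H$. Restrict it to the anti-invariant sublattices and apply Proposition \ref{prop:anti}.
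\end{proof}

\subsection{Lifting equivalences}

\begin{proposition}\label{prop:lift}
Every equivalence $\Phi\colon\cA_X\to\cA_{X'}$ lifts to an exact equivalence $\cA_X^{\mu_2}\to\cA_{X'}^{\mu_2}$ that commutes with $-\otimes\rho_1$.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{prop:serre} provides trace maps $t_F\colon\Hom(F,\tau F[2])\to\bC$ which define Serre duality on $\cA_X$. They are composed of the Serre duality trace of $X$ and a natural transformation induced by a morphism of kernels. Hence $t_{F[1]}(x[1])=\pm t_F(x)$, with a sign that depends only on conventions and is the same for $X'$. By uniqueness of Serre functors, there is a natural isomorphism $\theta\colon\Phi\tau\to\tau'\Phi$, characterised by
\[
t'_{\Phi F}(\theta_F[2]\circ\Phi(x))=t_F(x)\qquad\text{for all }x\in\Hom(F,\tau F[2]).
\]
This characterisation shows that $\theta$ is compatible with shifts.

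We correct $\theta$ so that it respects the relation $\tau\circ\tau=\id$. The maps
\[
u_F=\tau'(\theta_F)\circ\theta_{\tau F}\colon\Phi F\to\Phi F
\]
form a natural automorphism of $\Phi$. It is compatible with shifts and satisfies $\tau'(u_F)\circ\theta_F=\theta_F\circ u_{\tau F}$. For each $\lambda\in\bC^*$, fix a germ at $\lambda$ of a branch of $z^{-1/2}$. The algebra $\End(\Phi F)$ is finite-dimensional. Define $r_F=Q(u_F)$, where $Q$ is any polynomial agreeing with the chosen germs to sufficiently high order at the eigenvalues of $u_F$. Then $u_Fr_F^2=\id$. A single polynomial $Q$ serves for any finite set of objects. Therefore $r$ is again a natural automorphism compatible with shifts, and $\tau'(r_F)\circ\theta_F=\theta_F\circ r_{\tau F}$. Put $\tilde\theta_F=\theta_F\circ r_{\tau F}$. Then
\[
\tau'(\tilde\theta_F)\circ\tilde\theta_{\tau F}
=\tau'(\theta_F)\circ\tau'(r_{\tau F})\circ\theta_{\tau F}\circ r_F=u_Fr_F^2=\id .
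\]
Consequently $(F,\phi)\mapsto(\Phi F,\tilde\theta_F\circ\Phi(\phi))$ is an equivalence of the equivariant categories. It commutes with shifts and with $-\otimes\rho_1$, and it lifts $\Phi$.

For exactness, it is enough to see that a triangle in $\Db(X')^{\mu_2}$ is distinguished as soon as its underlying triangle is. The induction functor $\Db(X')\to\Db(X')^{\mu_2}$ is exact, and it takes the underlying triangle to the direct sum of the given triangle and its twist by $\rho_1$. Direct summands of distinguished triangles are distinguished \cite[Proposition 1.2.3]{Nee}.
\end{proof}

\subsection{The residual involution}

\begin{proposition}\label{prop:sigma}
The functor $\Theta(G)=\Cone(\pi^*g_*G\to j_*G)$ is an equivalence $\Db(Z)\to\cA_X^{\mu_2}$. The involution $\sigma=\Theta^{-1}\circ(-\otimes\rho_1)\circ\Theta$ is the Fourier--Mukai functor
\[
\sigma(G)=\Cone(g^*g_*G\to G)\otimes\cO_Z(D)[-1],
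\]
where the cones are formed on the level of kernels.
\end{proposition}

\begin{proof}
Put $\cB_i=\pi^*\Db(S)\otimes\rho_i$. The canonical bundle of $X$, with its natural linearisation, is $\cO_X(-D)\otimes\rho_1$. By \eqref{eq:root} and \eqref{eq:rotate},
\[
\Db(X)^{\mu_2}=\langle\cB_0(-D),\cB_0,j_*\Db(Z)\rangle=\langle\cB_0,j_*\Db(Z),\cB_1\rangle .
\]
The functor $\Theta$ is $j_*$ followed by the left mutation through $\cB_0$. So it is an equivalence onto $\langle\cB_0,\cB_1\rangle^\perp=\cA_X^{\mu_2}$. Its kernel is the cone of the restriction map from $\cO_{Z\times_SX}$ to the structure sheaf of the graph of $j$.

Now restrict to $Z$, where $\mu_2$ acts trivially. The conormal bundle of $Z$ in $X$ is $\cO_Z(-D)\otimes\rho_1$, so $j^*j_*G=G\rho_0\oplus G(-D)[1]\rho_1$. Also $j^*\pi^*g_*G=g^*g_*G\rho_0$. Hence
\[
j^*\Theta(G)\simeq\Cone(g^*g_*G\to G)\rho_0\ \oplus\ G(-D)[1]\rho_1,
\]
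and the same computation applies to the kernel of $\Theta$. Thus $\Theta^{-1}(F)$ is the $\rho_1$-part of $j^*F(D)[-1]$. Taking $F=\Theta(G)\otimes\rho_1$ gives the formula for $\sigma$.
\end{proof}

\begin{proposition}\label{prop:anti}
The sublattice $\ker(\sigma^H+\id)\subset\widetilde H(Z,\bZ)$ is Hodge isometric to $P(X)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:sigma}, we have $\sigma^H=e^D\circ((g^*g_*)^H-\id)$. Since $g$ has degree two, $\sigma^H$ preserves the $H^0$-component. So anti-invariant vectors have the form $(0,m,s)$. Grothendieck--Riemann--Roch gives
\[
(g^*g_*)^H(0,m,s)=(0,\ g^*g_*m,\ 2s+m\cdot g^*K_S).
\]
Writing $\bar m=g^*g_*m-m$, we obtain
\[
\sigma^H(0,m,s)=(0,\ \bar m,\ s+m\cdot g^*K_S+\bar m\cdot D).
\]
The condition $\bar m=-m$ means that $g_*m=0$, that is, $m\in N^\perp$. For such $m$, the last entry is $s-m\cdot\delta$. Therefore
\[
\ker(\sigma^H+\id)=\{(0,m,\tfrac12m\cdot\delta)\mid m\in P(X)\}.
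\]
The projection to $m$ preserves the pairing and the $(2,0)$-part.
\end{proof}

\section{Double covers of \texorpdfstring{$\bP^1\times\bP^n$}{P1 x Pn}}\label{sec:product}

Fix $n\geq2$ and $k\geq1$. In this section $X$ is the double cover of $\bP^1\times\bP^n$ given by
\[
w^2=q(x,y)=ax^2+2bxy+cy^2,
\]
where $a,b,c$ are forms of degree $2k$ on $\bP^n$ and $Z=\{q=0\}$ is smooth. It is Fano exactly when $k\leq n$. Let $K=\bC(\bP^n)$. The generic fibre $X_K$ of $\pi$ is a smooth conic, with Brauer class $\beta(X)\in\Br(K)$.

\begin{theorem}\label{thm:product}
Suppose that $2k\neq n+1$, and let $X$ and $X'$ be as above. If $\cA_X\simeq\cA_{X'}$, then $X\simeq X'$.
\end{theorem}

\begin{proof}
This follows from Propositions \ref{prop:brauer} and \ref{prop:equation} below.
\end{proof}

\subsection{Recovering the Brauer class}
For $F\in\cA_X$, let $\cH(F)$ be the zeroth cohomology sheaf of $\pi_*\mathcal{H}om(F,F)$. It is a coherent sheaf of algebras on $\bP^n$. It is non-zero if $F\neq0$, because it contains the identity of $F$. By Serre vanishing,
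\begin{equation}\label{eq:vanishing}
\Hom(F,F\otimes\pi^*\cO(m))=H^0(\bP^n,\cH(F)(m))\qquad\text{for }m\gg0 .
\end{equation}
The generic stalk of $\cH(F)$ is $\End(F_K)$, where $F_K$ is the restriction of $F$ to $X_K$.

The complex $F_K$ lives on a smooth curve, so it is the direct sum of its shifted cohomology sheaves. Each of these is acyclic, and hence becomes a sum of copies of $\cO_{\bP^1}(-1)$ over $\overline K$. There is no $\Ext^1$ between such sheaves. The endomorphism algebra of a non-zero one is central simple with class $\beta(X)$. We conclude that
\begin{equation}\label{eq:csa}
\End(F_K)\text{ is a product of central simple $K$-algebras of class }\beta(X).
\end{equation}

We use the test object
\[
\cE=\ker\big(\pi^*p_*\cO_Y(D)\twoheadrightarrow j_*\cO_Z(D)\big).
\]
It is a torsion-free sheaf of rank two. It lies in $\cA_X$, because $p_*\cO_Y(D)=g_*\cO_Z(D)$. The sheaf $\cH(\cE)$ is torsion-free, the algebra $\End(\cE_K)$ is central simple, and \eqref{eq:vanishing} holds for $\cE$ and all $m\in\bZ$.

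\begin{proposition}\label{prop:brauer}
If $2k\neq n+1$ and $\cA_X\simeq\cA_{X'}$, then $\beta(X)=\beta(X')$ after a linear change of coordinates on $\bP^n$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the equivalence. Put $d=2|2k-n-1|>0$ and $\sT=-\otimes\pi^*\cO(d)$. By Proposition \ref{prop:serre}, the functor $\sT$ is isomorphic to $\sS^2[-2n]$ or to its inverse. Hence $\Phi\sT\simeq\sT'\Phi$. For an object $F$, consider the graded algebra
\[
R(F)=\bigoplus_{m\geq0}\Hom(F,\sT^mF).
\]
Then $\Phi$ induces an isomorphism of graded $\bC$-algebras $R(F)\simeq R(\Phi F)$.

The ring $\Lambda=\bigoplus_{m\geq0}H^0(\bP^n,\cO(md))$ maps to the centre of $R(F)$. By \eqref{eq:vanishing}, $R(F)$ is a finite $\Lambda$-module. If we invert all non-zero homogeneous elements of $\Lambda$, the degree zero part of the resulting algebra is $\End(F_K)$.

We claim that the centre of $R(\cE)$ is $\Lambda$. Since $R(\cE)$ is torsion-free over $\Lambda$ and $\End(\cE_K)$ is central, a homogeneous central element lies in the fraction field of $\Lambda$. It is integral over the normal ring $\Lambda$, so it lies in $\Lambda$.

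Thus the structure map from $\Lambda$ to the centre of $R(\Phi\cE)\simeq R(\cE)$ is a graded homomorphism $\gamma\colon\Lambda\to\Lambda$. It is finite, because $R(\Phi\cE)$ is a finite module over its source. It is therefore injective for reasons of Krull dimension. As the graded pieces are finite-dimensional, it is bijective. So $\gamma$ induces an automorphism of $\operatorname{Proj}\Lambda=\bP^n$, which we use to change coordinates. Localising, we obtain an isomorphism of $K$-algebras $\End(\cE_K)\simeq\End((\Phi\cE)_K)$. Now apply \eqref{eq:csa} to both sides.
\end{proof}

\subsection{Recovering the equation}
Identify $q$ with its symmetric matrix, and let $\Delta=\{ac-b^2=0\}\subset\bP^n$. Define an $\cO_\Delta$-module $\cC$ by
\begin{equation}\label{eq:coker}
0\to\cO(-3k)^{\oplus2}\xrightarrow{\ q\ }\cO(-k)^{\oplus2}\to\cC\to0 .
\end{equation}
It is Cohen--Macaulay. The adjugate matrix of $q$ defines a symmetric pairing $\langle-,-\rangle\colon\cC\times\cC\to\cO_\Delta$.

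\begin{lemma}\label{lem:integral}
The hypersurface $\Delta$ is reduced. At each of its generic points, $\cC$ has rank one and the pairing is non-zero. A rational section $s$ of $\cC$ is regular on an open subset of $\Delta$ if and only if $\langle s,s\rangle$ is regular on the normalisation of that subset.
\end{lemma}

\begin{proof}
Take a point of $\Delta$ of codimension at most two in $\bP^n$. Let $(R,\fm)$ be the strict henselisation of $\cO_{\bP^n}$ at this point. The residue field $\kappa$ is algebraically closed, and $\{q=0\}\subset\bP^1_R$ is regular. We claim that $q$ is congruent over $R$ to one of
\[
\diag(1,t)\ \text{ with }t\in\fm\setminus\fm^2,\qquad\diag(t_1,t_2)\ \text{ with }\dim R=2,\ \fm=(t_1,t_2).
\]
If $q\not\equiv0\pmod\fm$, then $q$ can be diagonalised as $x^2+ty^2$ with $t\in\fm$, and regularity at $x=0$ gives $t\notin\fm^2$.

Suppose that $q\equiv0\pmod\fm$. Regularity says that $q(x,y)$ has non-zero image in $\fm/\fm^2$ for every $(x:y)\in\bP^1(\kappa)$. This forces $\dim R=2$, and the two components of this image are binary quadrics without common zero. Their pencil is spanned by two squares. After a change of basis we thus have $\fm=(a,c)$ and $b=\alpha_1a+\alpha_2c$ with $\alpha_i\in\fm$. Solve $z=1+\alpha_1\alpha_2z^2$ by Hensel's lemma. In the basis $(1,-\alpha_2z)$, $(-\alpha_1z,1)$, the form $q$ is diagonal, with entries congruent to $a$ and $c$ modulo $\fm^2$. This proves the claim, and with it the first two assertions.

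The ``only if'' part of the last assertion is clear. Since $\cC$ is Cohen--Macaulay, the converse can be checked at points of codimension one in $\Delta$, and hence over the rings $R$ of dimension two. In the first normal form, $\cC=R/t$ and $\langle s,s\rangle=s^2$. In the second, $\cC=R/t_1\oplus R/t_2$, and $\langle s,s\rangle$ equals $t_2s_1^2$ and $t_1s_2^2$ on the two branches of $\Delta$. The rings $R/t$ and $R/t_i$ are discrete valuation rings, and $t_{3-i}$ has valuation one in $R/t_i$. In both cases $s$ is regular if $\langle s,s\rangle$ is regular on every branch.
\end{proof}

\begin{proposition}\label{prop:equation}
If $\beta(X)=\beta(X')$, then $q$ and $q'$ differ by a linear change of the variables $x,y$. In particular, $X\simeq X'$.
\end{proposition}

\begin{proof}
Let $\Delta_i$ be a component of $\Delta$. Over the local ring of $\bP^n$ at its generic point, a dehomogenisation of $q$ is congruent to $\diag(u,t)$, with $u$ a unit and $t$ a uniformiser. So $\beta(X)$ is the quaternion symbol $(u,t)$, and its residue along $\Delta_i$ is the class of $u$ in $\bC(\Delta_i)^*/\bC(\Delta_i)^{*2}$. The stalk of $\cC$ at this point is the one-dimensional quadratic space $\langle u\rangle$ over $\bC(\Delta_i)$.

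This residue is non-trivial. Otherwise there would be a rational section $s$ of $\cC$ with $\langle s,s\rangle=1$ on $\Delta_i$ and $s=0$ on the other components. It would be a global section by Lemma \ref{lem:integral}, whereas $H^0(\cC)=0$ by \eqref{eq:coker}. Away from $\Delta$, the conic bundle is smooth and $\beta(X)$ is unramified.

Thus $\beta(X)$ determines $\Delta$, and also the stalks of $\cC$ at the generic points of $\Delta$ up to isometry. So $\Delta=\Delta'$, and there is an isometry between the spaces of rational sections of $\cC$ and $\cC'$. By Lemma \ref{lem:integral}, it restricts to an isometry $\cC\simeq\cC'$.

By \eqref{eq:coker} we have $H^0(\cC(k))=\bC^2$. The induced pairing on this space takes values in $H^0(\cO_\Delta(2k))$, and its matrix is the adjugate of $q$. Hence the adjugates of $q$ and $q'$ are congruent under $\mathrm{GL}_2(\bC)$ modulo the equation of $\Delta$. Their entries have degree $2k<\deg\Delta$, so they are congruent as matrices of forms. The same then holds for $q$ and $q'$.
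\end{proof}

\section{Categorical Torelli theorems}

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be smooth Fano threefolds, each belonging to one of the Families 2-2, 2-6(b), 2-8, 2-18 and 3-1. Then
\[
\cA_X\simeq\cA_{X'}\implies X\simeq X'.
\]
\end{theorem}

\begin{proof}
The functor $\sU=\sS^2[-4]$ commutes with equivalences. By Proposition \ref{prop:serre}, it is the identity in the K3 families. It is the twist by $\pi^*\cO(2)$ in Family 2-2, and the twist by $\pi^*\cO(-2)$ in Family 2-18. Consider the following two properties of $\cA_X$:
\begin{itemize}
\item[$(-)$] some non-zero object $F$ satisfies $\Hom(F,\sU^mF)=0$ for all $m\ll0$;
\item[$(+)$] some non-zero object $F$ satisfies $\Hom(F,\sU^mF)=0$ for all $m\gg0$.
\end{itemize}
The K3 families have neither property. Since $\cH(\cE)$ is torsion-free, Family 2-2 has $(-)$ and Family 2-18 has $(+)$. By \eqref{eq:vanishing}, each of these two families lacks the other property.

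So there are two cases. If $X$ and $X'$ both lie in Family 2-2, or both lie in Family 2-18, we apply Theorem \ref{thm:product}. Otherwise both lie in K3 families. Then $P(X)\simeq P(X')$ by Theorem \ref{thm:cat-to-lattice}, and $X\simeq X'$ by Theorem \ref{thm:lattice-to-X}.
\end{proof}

The next result shows that the involution $\sigma$ cannot be left out of the argument.

\begin{theorem}\label{thm:forget}
For every $r$, each K3 family contains pairwise non-isomorphic members $X_1,\dots,X_r$ with $\cA_{X_1}^{\mu_2}\simeq\dots\simeq\cA_{X_r}^{\mu_2}$.
\end{theorem}

\begin{proof}
The morphism $f$ is defined by the complete linear systems of the primitive generators of the nef cone of $X$. So the isomorphism class of $X$ determines the pair $(Y,Z)$, and hence the Hodge lattice $L^\perp$.

As an abstract lattice, $L^\perp\simeq U\oplus W$ for some $W$, by \cite[Corollary 1.13.5]{Nik}. Let $\cM$ be the quotient of the period domain of $U\oplus W$ by its isometry group. It is a quasi-projective variety of dimension $20-\rk L$. It is irreducible, since $-\id_U\oplus\id_W$ exchanges the two components of the period domain. By Proposition \ref{prop:vanishing}, the fibres of the period map from the smooth members of $|-K_Y|$ to $\cM$ are $\Aut(Y)$-orbits. In Families 2-6(b), 2-8 and 3-1, the number $\dim|-K_Y|-\dim\Aut(Y)$ equals $26-8$, $30-12$ and $26-9$, respectively. In each case this is $\dim\cM$. Hence the image of the period map contains a dense Zariski open subset $\cM^\circ$.

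Let $m$ be a product of $t\geq1$ distinct primes, and let $T=\bZ v\oplus W$ with $v^2=2m$. Give $T$ a very general Hodge structure of K3 type, so that it has no non-zero Hodge classes and its only Hodge isometries are $\pm\id$. Let $e_1,e_2$ be the standard isotropic basis of $U$. Each factorisation $m=m_1m_2$ defines a primitive embedding
\[
T\hookrightarrow U\oplus W,\qquad v\mapsto m_1e_1+m_2e_2,
\]
which is the identity on $W$, and so it defines a point of $\cM$.

Suppose that two factorisations give the same point. The corresponding Hodge isometry of $U\oplus W$ is the identity on $T$, after a change of sign. It therefore preserves $U$ and takes $m_1e_1+m_2e_2$ to $m_1'e_1+m_2'e_2$. This forces $\{m_1,m_2\}=\{m_1',m_2'\}$. So we obtain $2^{t-1}$ distinct points of $\cM$.

Each of these is a very general point of an irreducible divisor in $\cM$, and its lattice of Hodge classes is $\langle-2m\rangle$. Different values of $m$ thus give different divisors. Only finitely many divisors lie in $\cM\setminus\cM^\circ$, so for large $m$ all $2^{t-1}$ points lie in $\cM^\circ$. The corresponding threefolds are pairwise non-isomorphic. Their branch divisors all have transcendental lattice $T$, and are therefore derived equivalent. We conclude by Proposition \ref{prop:sigma}.
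\end{proof}

\begin{remark}\label{rem:218}
The decomposition \eqref{eq:sod} is the one obtained from the rectangular Lefschetz decomposition $\Db(Y)=\langle p^*\Db(S),p^*\Db(S)(D)\rangle$, as is done for Family 2-6(b) in \cite{JM}. In Family 2-18 there is also a smaller component, coming from the quadric surface fibration $X\to\bP^1$. For general $X$ it is the derived category of a curve of genus two, by \cite{KuzQuad}. This smaller category cannot determine $X$, since it has three moduli and $X$ has six.
\end{remark}

\subsection{Open problems}
Theorem \ref{thm:product} leaves out the case $2k=n+1$, in which $Z$ is a Calabi--Yau variety of odd dimension. Proposition \ref{prop:equation} remains valid there, so a categorical Torelli theorem would follow if $\cA_X$ determined $\beta(X)$ up to a linear change of coordinates. We do not know whether it does.

\end{document}
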